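\documentclass[onecolumn]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{clm}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\Op}{\mathcal O}

\begin{document}
\title{\Large\bf Acyclic Edge Coloring of Slightly Irregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring is \emph{acyclic} if it is proper and every cycle receives at least three colors. The least number of colors in such a coloring of $G$ is written $a'(G)$. Fiam\v{c}\'{\i}k, and later Alon, Sudakov and Zaks, conjectured that $a'(G)\le\Delta+2$, where $\Delta$ is the maximum degree. We prove that there is an absolute constant $c>0$ such that $a'(G)=\Delta$ whenever $\Delta$ is large, $G$ has at most $\exp(\Delta^c)$ vertices, and no subgraph of $G$ has average degree above $\Delta-\Delta^{1-c}$. A counterexample to the conjecture in this range must therefore contain a subgraph that is $\Delta$-regular up to a polynomially small error.
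\end{abstract}

\noindent\textbf{Keywords:} Acyclic edge coloring, maximum average degree, degeneracy, absorption.

\section{Introduction}

Graphs in this paper are finite, with no loops or parallel edges. A proper edge coloring is \emph{acyclic} if no cycle uses only two colors, and the \emph{acyclic chromatic index} $a'(G)$ is the least number of colors in such a coloring. We write $\Delta=\Delta(G)$ for the maximum degree and $\mad(G)$ for the largest average degree of a subgraph. Clearly $a'(G)\ge\Delta$.

Fiam\v{c}\'{\i}k \cite{Fi} and Alon, Sudakov and Zaks \cite{ASZ} conjectured that $a'(G)\le\Delta+2$ for every graph. Alon, McDiarmid and Reed \cite{AMR} gave the first linear bound. Esperet and Parreau \cite{EP} obtained $4(\Delta-1)$, and Kirousis, Livieratos and Singh \cite{KLS} recently obtained $3.142(\Delta-1)+1$. Cai, Perarnau, Reed and Watts \cite{CPRW} showed that $(1+o(1))\Delta$ colors suffice for graphs of large girth.

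Sharper results are known for very sparse graphs. Basavaraju and Chandran proved the bound $\Delta+12$ for planar graphs \cite{BC} and $\Delta+1$ for $2$-degenerate graphs \cite{BC2}. Shu and Lin \cite{SL} lowered the planar bound to $\Delta+5$, and Cranston \cite{Cr} showed that planar graphs with $\Delta\ge4.2\cdot10^{14}$ have $a'(G)=\Delta$. For $d$-degenerate graphs, Achlioptas and Iliopoulos \cite{AI} gave $(2+o(1))\Delta$ when $d=o(\Delta)$; see also \cite{ABHK}.

\medskip
\noindent\textbf{Our Result:} We determine $a'(G)$ exactly for graphs that may be dense and in which all but a polynomially small proportion of the vertices may have degree $\Delta$.

\begin{thm}\label{thm}
There are absolute constants $c>0$ and $q_0$ with the following property. Let $q\ge q_0$ be an integer and let $G$ be a graph on $n$ vertices with
\[
\Delta(G)\le q,\qquad \mad(G)\le q-q^{1-c},\qquad \log n\le q^{c}.
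\]
Then $a'(G)\le q$. In particular, $a'(G)=\Delta$ if these conditions hold with $q=\Delta$.
\end{thm}

The term $q^{1-c}$ cannot be replaced by $1$, since $a'(K_q)\ge q+1$ for even $q\ge4$. For dense graphs the theorem gives the asymptotically best possible condition in terms of degeneracy, as $K_{d+1}$ shows.

\begin{cor}
Let $G$ be $d$-degenerate, with $\Delta$ large and $n\le\Delta^{1+c/4}$. If $\Delta-d\ge\Delta^{1-c/4}$, then $a'(G)=\Delta$.
\end{cor}
\begin{proof}
Put $g=\Delta-d$. Delete the vertices of a subgraph $F$ one by one, each of minimum degree. The $i$th has degree less than $d+i$ in $F$. Hence the average degree of $F$ is at most $\Delta-g^2/(2n)\le\Delta-\Delta^{1-c}$.
\end{proof}

Theorem \ref{thm} does not settle the conjecture. For regular graphs it gives only $\Delta+2\Delta^{1-c}$, and it says nothing when $\Delta$ is bounded or $n>\exp(\Delta^c)$.

There are two obstacles. First, a vertex of degree $q$ must see every color, so nothing can be wasted. We meet this with an absorber made of two-colored paths that end at vertices of smaller degree. Second, bichromatic paths can now have polynomial length, so in a dense graph a random coloring can be expected to put each edge on polynomially many bichromatic cycles. This is too many for a random greedy process. We reduce the number to a constant by allowing an edge only those colors that agree with random labels of its ends (Lemma \ref{labels}).

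Several ingredients come from earlier work. The process follows the conflict-free matching methods of Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL} and Delcourt and Postle \cite{DP}, including the idea of adding artificial conflicts to equalize probabilities. Finishing from a reserve appears in \cite{DP,JMS}. These results treat conflicts of bounded size, so we analyze our process directly. Absorption goes back to \cite{RRS}, and our networks play the role of Montgomery's robust templates \cite{Mo}. Alon \cite{Al} used vertex labels to exclude short cycles, and our labels elaborate on the classical coloring of $K_p$ by sums modulo a prime.

\section{Preliminaries}

Let $G$ and $q$ be as in Theorem \ref{thm}. The colors are $1,\dots,q$.

\medskip
\noindent\textbf{Parameters:} Let $m$ be the power of $2$ with $q^{0.9999}\le m<2q^{0.9999}$, and put
\[
L=\lceil2q^c\rceil,\quad\varepsilon=1/L,\quad k=L^2,\quad y=m/q,\quad\zeta=y^{1/3},\quad r=y^{10},\quad\eta=y^{20}.
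\]
We write $A\lesssim B$ if $A\le L^KB$ for an absolute constant $K$ that does not depend on $c$. We choose $c$ so small that all these factors $L^K$ are below $y^{-1/100}$, and then take $q$ large. An event is \emph{very likely} if it fails with probability $e^{-\Omega(L^2)}$. Since $\log n\le L$, an intersection of $(nq)^{O(1)}$ such events is very likely.

\medskip
\noindent\textbf{Padding:} By Hakimi's theorem \cite{Ha}, $G$ has an orientation with in-degrees at most $\lceil\mad(G)/2\rceil\le(1-\varepsilon)q/2$. Attach new \emph{leaves} until every vertex of $G$ has degree $q$, and direct the new edges toward the leaves. Call the result $G^+$, and call the vertices of $G$ \emph{inner}. Every inner vertex has out-degree at least $(1+\varepsilon)q/2$. We will color $G^+$.

\medskip
\noindent\textbf{Slots and Triples:} A \emph{slot} is a pair $(v,\alpha)$ of an inner vertex and a color. A \emph{triple} $(e,\alpha)$ is an edge of $G^+$ with a color. It \emph{contains} the edge $e$ and the slots $(v,\alpha)$ at the inner ends of $e$. Every edge or slot lies in $q$ triples, and two triples have at most one edge or slot in common. Unless it is called directed, a \emph{path} or \emph{cycle} is from now on a path or cycle of $G$ colored alternately with two colors, viewed as a set of triples.

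\begin{fact}[cf.\ \cite{Hay}]\label{norm}
If an oriented graph has degrees at most $D$ and in-degrees at most $(1-\varepsilon)D/2$, then its undirected adjacency matrix has norm at most $\sqrt{1-\varepsilon^2}\,D$.
\end{fact}
To see this, apply $2|f_uf_v|\le\lambda f_u^2+\lambda^{-1}f_v^2$ to each arc $uv$, with $\lambda^2=(1-\varepsilon)/(1+\varepsilon)$.

\begin{fact}\label{net}
There is a digraph with $O(m\log m)$ nodes, all out-degrees $2$ and in-degrees at most $4$, having $m$ inputs and $m$ outputs, such that for every $j$, any $j$ inputs can be joined to any $j$ outputs by $j$ disjoint directed paths.
\end{fact}
Take the Bene\v{s} network \cite{Le}, order its outputs cyclically, and add arcs from each output to the next two. We call this digraph \emph{the network}.

\begin{fact}[Freedman's inequality \cite{Fr,SW}]\label{freed}
A martingale, in discrete or continuous time, with jumps at most $J$ and predictable quadratic variation at most $V$ ever deviates by $\lambda$ from its initial value with probability at most $2\exp(-\lambda^2/(2V+2J\lambda))$.
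\end{fact}

\noindent\textbf{Labels and Rules:} Fix a prime $P\in[L^7,2L^7]$, an integer $M\in[L^{20},2L^{20}]$ with $M\equiv2\pmod4$, and a smooth probability density $\psi$ supported on $[-1,1]$. Put
\[
f(d)=(\cos2\pi d,\ \cos4\pi d).
\]
Then $f$ is even and $\|f(d)\|_\infty\ge1/2$ for all $d$. A \emph{simple label} is a pair $(\theta,\varphi)\in\mathbb Z_M\times\mathbb Z_P$. A \emph{simple rule} is a pair $(a,\omega)$ with $a\in\{0,2,\dots,M-2\}$ and $\omega\in[-L,L]^2$. Two simple labels are \emph{adjacent} under it if
\[
\theta+\theta'\in\{a,a+1\}\quad\text{and}\quad
\varphi+\varphi'=\Big\lfloor P\Big(\big\langle\omega,f\big(\tfrac{\theta-\theta'}M\big)\big\rangle+\tfrac{\sqrt2\,a}M\Big)\Big\rfloor .
\]
This relation is symmetric, and each simple label is adjacent to exactly two simple labels.

\emph{Labels} and \emph{rules} are $6$-tuples of simple ones, and adjacency is required in all six coordinates. There are $N=(MP)^6\lesssim1$ labels. A \emph{step} under a rule moves from a label to a uniformly random one of the $64$ adjacent labels. Put $\delta=64/N$.

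In a \emph{random rule} all parameters are independent, each $a$ is uniform, and each coordinate of each $\omega$ has density $\psi(x/L)/L$. For $F\ne0$, the density of $\langle\omega,F\rangle$ modulo $1$ is $O(1+1/(L\|F\|_\infty))$. If $\|F\|_\infty\ge1/2$, it is $1+O(1/q)$ by Poisson summation, since $\widehat\psi$ decays faster than any power. Thus two given labels are adjacent under a random rule with probability $(1+O(1/q))\delta$.

\begin{lem}\label{labels}
Let two labels be adjacent under a fixed rule $\alpha$, let $\beta$ be a random rule, and let $2\le\ell\le L^3$. From the first label take $2\ell-1$ steps, under $\beta,\alpha,\beta,\dots,\beta$. The probability of ending at the second label is $O(\ell^{-3})/N$.
\end{lem}
\begin{proof}
The six coordinates are independent, so it suffices to prove the bound $O(\ell^{-1/2})/(MP)$ for simple labels and simple rules $\alpha=(a,\omega)$, $\beta=(b,\omega')$. Each step uses a random bit, which chooses between the two values of $\theta+\theta'$. Condition on these bits and on $b$. This determines all the $\theta$-coordinates.

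Suppose that the last of these is the required one, and close the walk by the given $\alpha$-step. Let $\nu$ be the sum of the $\alpha$-bits minus the sum of the $\beta$-bits. Then $|\nu|\le\ell$ and
\[
\ell(a-b)+\nu=jM\qquad\text{for an integer $j$ with }|j|<\ell .
\]
After $2i$ steps the $\theta$-coordinate is $\theta_0+ijM/\ell+O(\ell)$. Put $d=(2\theta_0-b)/M$. Up to sign and an error $O(\ell/M)$, the arguments of $f$ modulo $1$ are $d+2ij/\ell$ in the $\beta$-steps and $d+(2i+1)j/\ell$ in the $\alpha$-steps, for $0\le i<\ell$. Let $F_\beta$ and $F_\alpha$ be the sums of $f$ over these two progressions. If the $\varphi$-coordinate closes up too, then $\varphi+\varphi'$ has the same total over the $\beta$-steps as over the $\alpha$-steps. Hence
\begin{equation}\label{close}
\langle\omega',F_\beta\rangle-\langle\omega,F_\alpha\rangle-\sqrt2\,j=O(\ell/P)\pmod1 .
\end{equation}

\emph{Case 1: $4j/\ell$ is not an integer.} Then $F_\alpha=F_\beta=0$ and $j\ne0$. The distance from $\sqrt2\,j$ to the nearest integer is at least $1/(4\ell)$, so (\ref{close}) is impossible.

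\emph{Case 2: $2j/\ell$ is an integer.} Since $M$ is even, $\ell$ divides $\nu$. In the $\beta$-steps the numbers inside the floor agree to within $O(PL\ell/M)=O(1/P)$. So, except with probability $O(1/P)$, they have a common integer part $g$, and $g$ is nearly uniform modulo $P$. As $P$ is a prime greater than $\ell$, only one residue of $g$ closes the walk. The probability of closing is $O(1/P)$.

\emph{Case 3: $4j/\ell$ is an odd integer.} Since $M\equiv2\pmod4$, we have $|\nu|=\ell/2$. Also $F_\beta=-F_\alpha=(0,S)$, where $S=\ell\cos4\pi d$. If $|S|\le1/(20L\ell)$, then (\ref{close}) is impossible as in Case 1. Otherwise $\langle\omega',F_\beta\rangle$ has density $O(\ell)$ modulo $1$, and (\ref{close}) has probability $O(\ell^2/P)$.

In Cases 2 and 3 the bits determine $b$ up to seven choices, each of probability $2/M$. The bits satisfy $\ell\mid\nu$ with probability $O(\ell^{-1/2})$, and $|\nu|=\ell/2$ with probability $e^{-\Omega(\ell)}$. The bound follows.
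\end{proof}

\section{Proof of Theorem 1}

We describe a random construction that either aborts or produces the coloring. We then develop a way to count two-colored configurations, and use it to show that the construction very likely does not abort.

\subsection{The construction}

\noindent\textbf{Fixed Data:} Independently, give each vertex of $G^+$ a uniform label, give each color a random rule, and put each edge of $G^+$ into a \emph{reserve} $R$ with probability $r$. A triple $(uv,\alpha)$ is \emph{consistent} if the labels of $u$ and $v$ are adjacent under the rule of $\alpha$.

Give each inner vertex $v$ a copy of the network, with a uniformly random injection of its nodes into the colors. Let $W(v)$ be the set of colors of all its nodes, and $Y(v)$ the set of colors of its inputs. Thus $|Y(v)|=yq$ and $|W(v)|\lesssim yq$. For a leaf $v$, let $W(v)$ be empty and let $Y(v)$ contain all colors. We define lists of \emph{options} as follows.
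\begin{itemize}
\item For an edge $e=uv$, the list $\Op_e$ consists of the consistent triples $(e,\alpha)$ with $\alpha\in Y(u)\cap Y(v)$.
\item For a slot $z=(v,\alpha)$ with $\alpha\notin W(v)$, the list $\Op_z$ consists of the consistent triples $(vu,\alpha)$ with $vu\in R$ and $\alpha\in Y(u)$.
\end{itemize}
By Lemma \ref{labels} and the Chernoff--Hoeffding bounds, the following are very likely. We fix an outcome in which they hold.
\begin{enumerate}
\item[(D1)] An inner vertex has $(1\pm q^{-0.3})q/N$ neighbours with any given label, and at most $(1-\varepsilon+2q^{-0.3})q/(2N)$ of these are in-neighbours. Every edge lies in $(1\pm q^{-0.3})\delta q$ consistent triples.
\item[(D2)] Let $(uv,\alpha)$ be consistent, and let $\Pi_\ell(\beta)$ be the probability that $2\ell-1$ steps under the rules of $\beta,\alpha,\dots,\beta$ lead from the label of $u$ to that of $v$. Then $\sum_{\beta\ne\alpha}\sum_{\ell=2}^{L^3}\ell\,\Pi_\ell(\beta)=O(q/N)$.
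\item[(D3)] Each inner vertex has $\deg_R\le2rq$. For each color $\alpha$, it has $\lesssim yq$ neighbours $u$ with $\alpha\in W(u)$.
\item[(D4)] $|\Op_e|\gtrsim y^2q$ for edges $e$, and $|\Op_z|\gtrsim ryq$ for slots $z$.
\end{enumerate}

\noindent\textbf{Step 1 (the absorber):} Call $\deg_R(v)$ of the outputs at $v$ \emph{sinks}. Consider any other node at $v$. Let its color be $\alpha$, and let its out-neighbours have colors $\alpha_1,\alpha_2$.

A \emph{gadget} for this node is a tree consisting of an arc $vu$ and, unless $u$ is a leaf, two directed paths $P_1,P_2$ from $u$ to leaves, each of length at most $L^3$. Its \emph{root} is $v$ and its \emph{colors} are $\alpha,\alpha_1,\alpha_2$. It \emph{supplies} the triples on $vu$ with these three colors, and the triples on $P_i$ with colors $\alpha$ and $\alpha_i$. Whichever of its three colors $vu$ receives, we can color each $P_i$ alternately so that $u$ sees exactly $\alpha,\alpha_1,\alpha_2$. Each interior vertex of $P_i$ then sees exactly $\alpha,\alpha_i$. We say that the gadget \emph{blocks} these colors at these vertices.

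To draw a \emph{sample}, choose a uniform out-neighbour $u$ of $v$ and run two independent random walks along arcs from $u$. If the result is not a gadget, the sample is \emph{defective} and is discarded. Draw $k$ independent samples for every node that is not a sink. A sample is \emph{good} if it is not defective and
\begin{itemize}
\item it has no edge in $R$, and none of its colors lies in $W(x)$ for a vertex $x$ of it other than the root;
\item no sample of another node shares with it an edge, or both a color and a vertex that is the root of neither;
\item it supplies no triple of a cycle that is supplied by it together with samples of other nodes.
\end{itemize}
A triple is \emph{clear} if it lies on no cycle whose other triples are all supplied by samples. We abort unless the following hold, with the implied powers of $L$ given by Claim \ref{first} below.
\begin{enumerate}
\item[(A1)] Every node that is not a sink has a good sample.
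\item[(A2)] Every inner vertex lies in $\lesssim yq$ samples. For each color $\alpha$, it has $\lesssim yq$ inner neighbours that lie in samples having the color $\alpha$.
\item[(A3)] If $\mathcal T$ is a list of options, or the set of all triples containing a given edge or slot, then $\lesssim y^{1/2}|\mathcal T|$ of its triples are not clear.
\end{enumerate}

Choose one good sample for each such node. An edge is \emph{main} if it lies neither in $R$ nor in a chosen gadget. A slot $(v,\alpha)$ is \emph{mandatory} if $\alpha\notin W(v)$ and no chosen gadget blocks $\alpha$ at $v$. The vertex $v$ is the root of $|W(v)|-\deg_R(v)$ chosen gadgets, and every other chosen gadget has as many edges at $v$ as it blocks colors there. Hence
\begin{equation}\label{balance}
\text{each inner vertex has as many main edges as mandatory slots.}
\end{equation}

\begin{clm}\label{absorb}
Suppose the edges outside the chosen gadgets are properly colored, every mandatory slot is used, and all other colors used at $v$ lie in $Y(v)$, for each inner $v$. Then the coloring extends to a proper coloring of $G^+$ by triples that the chosen gadgets supply.
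\end{clm}
\begin{proof}
By (\ref{balance}), exactly $\deg_R(v)$ colors of $Y(v)$ are used at $v$. Join the corresponding inputs to the sinks by disjoint directed paths, using Fact \ref{net}. If a node other than a sink lies on one of these paths, give the first edge of its gadget the color of the next node. Otherwise give that edge the node's own color. These edges use each remaining color of $W(v)$ exactly once. Now complete each gadget as described above.
\end{proof}

\noindent\textbf{Step 2 (weights):} The main edges and mandatory slots are the \emph{elements}. A triple is \emph{usable} if it is clear and its edge and slots are all elements. By (D3), (A2) and (A3), each element lies in $\lesssim y^{1/2}q$ triples that are not usable. Put $x'_\tau=(1-\zeta)/(\delta q)$ if $\tau$ is usable and consistent, and $x'_\tau=0$ otherwise.

\begin{clm}\label{weights}
There are weights $x_\tau\in[\zeta/(2q),2\zeta/q]$ on the usable triples such that $\sum_{\tau\ni z}(x_\tau+x'_\tau)=1$ for every element $z$.
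\end{clm}
\begin{proof}
Start with $x_\tau=\zeta/q$. Let $E(z)=1-\sum_{\tau\ni z}(x_\tau+x'_\tau)$ for elements $z$, and $E=0$ on all other edges and slots. Put $\nu=\max|E|$. By (D1), $\nu\lesssim y^{1/2}$. By (\ref{balance}), $\sum_{e\ni v}E(e)=\sum_\alpha E(v,\alpha)$ at each inner vertex $v$. For each $\alpha$, consider the system
\[
\deg^+(v)\,b(v,\alpha)+\sum_{u\to v}b(u,\alpha)=qE(v,\alpha)-\sum_{e\ni v}E(e)\qquad(v\text{ inner}).
\]
Out-degrees exceed in-degrees by at least $\varepsilon q$. So there is a unique solution, and $|b|\le2\nu/\varepsilon$. Summing over $\alpha$ and using uniqueness gives $\sum_\alpha b(v,\alpha)=0$.

For an arc $e$ with tail $u$, put $\chi(e,\alpha)=(E(e)+b(u,\alpha))/q$. The sum of $\chi$ over all triples containing $z$ is $E(z)$. Add $\chi$ to $x$ on the usable triples. The new maximum error is $\lesssim y^{1/2}\nu/\varepsilon$, so it is at most $\nu/2$. Repeat and pass to the limit. Each weight changes by $\lesssim y^{1/2}/q$ in total, which is less than $\zeta/(2q)$.
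\end{proof}

\noindent\textbf{Step 3 (the process):} Let $H_0$ be a large absolute constant, put $H(t)=H_0e^{-t}$, and define $T$ by $e^{1-T}=\eta$. Times $t<1$ are \emph{early} and the others are \emph{late}. For usable $\tau$, let $\rho_\tau(t)=x_\tau$ at early times and $\rho_\tau(t)=x'_\tau e^{1-t}$ at late times. For elements $z$ and usable $\tau$ put
\[
s_z(t)=1-\int_0^t\sum_{\tau\ni z}\rho_\tau,\qquad s(t)=\exp\Big(-\int_0^tH\Big),\qquad p_\tau(t)=s(t)\prod_{z\in\tau}s_z(t).
\]
By Claim \ref{weights}, $s_z(t)=(1-O(\zeta))\min\{1,e^{1-t}\}$ and $s_z(T)\le\eta$. Also $g_z:=-s_z'/s_z\le1$ and $s(t)\ge e^{-H_0}$.

We select triples in continuous time. An element is \emph{free} until it is covered by a selected triple. Initially the clear triples are \emph{safe}. A usable triple is \emph{available} while it is safe and its elements are free. Each available $\tau$ is selected at rate $\rho_\tau/p_\tau$, which is at most $q^{-0.99}$.

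Two triples are \emph{linked} if they lie on a cycle whose other triples have been selected or are supplied by samples. When a triple is selected, all triples linked with it cease to be safe. Let $\kappa_\tau(t)$ be the total selection rate of the triples linked with $\tau$. Call $\tau$ \emph{relevant} if the time is early or $\tau$ is consistent. A relevant safe triple is also made unsafe by an independent clock of rate $H(t)-\kappa_\tau(t)$, so that it loses its safety at rate exactly $H(t)$.

The process stops at time $\sigma$, which is $T$ or, if smaller, the infimum of the times at which one of the following fails.
\begin{enumerate}
\item[(P1)] For every free element $z$, the sums of $x_\tau s_z/p_\tau$ (at early times) and of $x'_\tau s_z/p_\tau$ (at all times) over the available $\tau\ni z$ are within a factor $1\pm q^{-0.1}$ of their initial values.
\item[(P2)] $\kappa_\tau\le H$ for every relevant $\tau$.
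\item[(P3)] At most $\sqrt q$ of the triples containing a given edge or slot are linked with a given triple.
\item[(P4)] At most $\sqrt q$ triples are linked with both of two given triples on different edges.
\end{enumerate}
By (P1), a free element $z$ is covered at rate $(1\pm q^{-0.1})g_z$. We abort if $\sigma<T$, or if some list $\Op_d$ has fewer than $e^{-H_0}|\Op_d|/4$ safe options at time $T$.

\medskip
\noindent\textbf{Step 4 (finishing):} The \emph{demands} are the edges of $R$ and the elements that are free at time $T$. Each demand $d$ draws $k$ independent \emph{candidates}, uniformly from the safe options in $\Op_d$. A candidate $\tau$ is \emph{bad} if some candidate $\tau'$ of another demand satisfies one of the following:
\begin{itemize}
\item $\tau$ and $\tau'$ share a slot $(v,\alpha)$ with $\alpha\in Y(v)$;
\item $\tau$ and $\tau'$ share their edge, and both demands are slots;
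\item $\tau$ and $\tau'$ lie on a cycle made of candidates, selected triples and triples supplied by samples.
\end{itemize}
We abort if all the candidates of some demand are bad.

\begin{clm}\label{done}
If the construction does not abort, then $a'(G)\le q$.
\end{clm}
\begin{proof}
Color edges according to the selected triples. Then use one candidate that is not bad for each slot demand, and then one for each edge demand that is still uncolored. Claim \ref{absorb} extends this to a proper coloring of $G^+$.

Suppose there is a bichromatic cycle. It contains at most one of the candidates used, since none of them is bad. It contains a candidate or a selected triple, since the chosen gadgets are good. Let $\tau$ be its candidate if it has one, and otherwise its last selected triple. If the cycle has no other selected triple, then $\tau$ is not clear. Otherwise $\tau$ became unsafe, at the latest, when the last of those was selected. In both cases $\tau$ could not have been chosen.
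\end{proof}

\subsection{Counting witnesses}

An \emph{atom} is an event of one of the following four kinds. Each atom has a \emph{cost}.
\begin{itemize}
\item The $i$th sample of a given node is a given gadget. The cost is the probability of this event.
\item A given triple is selected early. The cost is $2\zeta/q$.
\item A given consistent triple is selected late. The cost is $1/(\delta q)$.
\item The $i$th candidate of $d$ is a given option. The cost is $4e^{H_0}/|\Op_d|$, multiplied by $\eta$ unless $d\in R$.
\end{itemize}
The cost of a set of atoms is the product of their costs, except that the factor $\eta$ is counted only once for each demand. An atom supplies the triples of its gadget, or its single triple. Its vertices are the inner vertices of these triples, and its colors are their colors. Atoms belonging to steps after an abort do not occur.

\begin{clm}\label{spread}
A set of $\lesssim1$ atoms occurs with probability at most twice its cost. We may also require that $t_0\le\sigma$ and that $\lesssim1$ given triples $\tau$ are available at a given time $t_0$. If these triples share no element with each other or with the triples required to be selected, each contributes a further factor equal to any fixed upper bound on $p_\tau(t_0)$.
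\end{clm}
\begin{proof}
The samples are independent, and the candidates are drawn independently at the end. So we may condition on the samples and consider requirements that certain triples be selected, that certain elements be free at time $T$, and that certain triples be available at $t_0$. We may assume that they involve disjoint sets of elements, since otherwise they are incompatible. Form the product of the following factors, stopped at $\sigma$.
\begin{itemize}
\item For $\tau$ to be selected early (or late), take $1$ once this has happened. Before that, take $\mathbf1[\tau\text{ available}]/p_\tau(t)$ times the integral of $\rho_\tau$ over all remaining early (or late) times.
\item For $z$ to be free, take $\mathbf1[z\text{ free}]/s_z(t)$.
\item For $\tau$ to be available, take $\mathbf1[\tau\text{ available}]/p_\tau(t)$, frozen at $t_0$.
\end{itemize}
Each factor depends on at most four conditions, each saying that an element is free or that a triple is safe. The product would be a supermartingale if each element $z$ were covered at rate $g_z$ and no selection violated two conditions at once. By (P1) the rates are correct up to $q^{-0.1}$. By (P3) and (P4), the selections violating two given conditions have total rate at most $q^{-0.49}$. So the drift of the product is $\lesssim q^{-0.1}$ times its value, and its expectation at most doubles by time $T$. Its initial value is at most the product of the $x_\tau$ and $x'_\tau$ of the triples to be selected. Markov's inequality finishes the proof.
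\end{proof}

\noindent\textbf{Total Costs:} The transition matrix of the random walk along arcs has entries at most $2/q$, row sums at most $1$ and column sums at most $1-\varepsilon$. So a walk avoids the leaves for $L^3$ steps with probability at most $n(1-\varepsilon)^{L^3}$, and a sample is defective with probability $\lesssim1/q$.

Let $w_\alpha(u)=\mathbf1[\alpha\in W(u)]$. At a given root, a color belongs to the gadgets of at most five nodes. Hence, by (D3), the sample atoms with color $\alpha$ whose second vertex is $u$ have total cost $\lesssim y$. The bound on column sums gives the same for every later position in the gadget. Each further prescribed vertex costs a factor $2/q$. Let $B_\alpha(u,v)$ be the total cost of the sample atoms with color $\alpha$ that contain the distinct vertices $u$ and $v$. Then
\begin{equation}\label{B}
B_\alpha(u,v)\lesssim\frac{y+w_\alpha(u)+w_\alpha(v)}q,\qquad\sum_vB_\alpha(u,v)\lesssim y+w_\alpha(u),
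\end{equation}
and those containing three given vertices have total cost $\lesssim q^{-2}$.

Define symmetric matrices $A_\alpha$, $E_\alpha$, $C_\alpha$ in the same way for late triples, early triples and candidates. They satisfy the following bounds.
\begin{itemize}
\item $A_\alpha$ has entries $\lesssim1/q$ and row sums at most $1+q^{-0.3}$. Its norm is at most $1-\varepsilon^2/3$, by (D1) and Fact \ref{norm}.
\item $E_\alpha$ has entries at most $2\zeta/q$.
\item $C_\alpha$ has entries $\lesssim y^{-2}/q$ and row sums $\lesssim y^8$, by (D3) and (D4). If the factor $\eta$ is omitted for $\lesssim1$ demands, the entries are $\lesssim y^{-11}/q$ and the row sums are $\lesssim1$.
\end{itemize}

\noindent\textbf{Chains:} A \emph{chain} from $u_0$ to $u_j$ in colors $\alpha,\beta$ is a sequence of $j\le L^{12}$ distinct atoms together with vertices $u_0,\dots,u_j$, such that the $i$th atom supplies the part from $u_{i-1}$ to $u_i$ of one path in these colors. Candidates in a chain have distinct demands.

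\begin{clm}\label{chains}
\begin{enumerate}
\item[(i)] The chains in given colors from a given vertex have total cost $\lesssim y^{-1/2}$. All chains in given colors with $L^5$ atoms have total cost at most $e^{-L^2}$.
\item[(ii)] Fix a triple $\tau=(uv,\alpha)$. Consider the chains from $u$ to $v$ that complete a cycle with $\tau$, over all second colors $\beta$. Those containing a sample or a candidate have total cost $\lesssim y^{1/2}$. Those containing an early triple have total cost $\lesssim\zeta$. If $\tau$ is consistent, those consisting of late triples have total cost $O(1)$, even when each is counted once for each of its atoms.
\end{enumerate}
\end{clm}
\begin{proof}
Fix $\alpha,\beta$. Let $h(u)=1+y^{-1/2}$ if $W(u)$ contains $\alpha$ or $\beta$, and $h(u)=1$ otherwise. For $\gamma\in\{\alpha,\beta\}$ we have, using (D3),
\[
A_\gamma h\le(1+\zeta)h,\qquad E_\gamma h\lesssim\zeta h,\qquad B_\gamma h\lesssim y^{1/2}h,\qquad C_\gamma h\lesssim y^{1/2}h .
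\]
For $B_\gamma$, the gadgets through $u$ that are not rooted at $u$ contribute $\lesssim y\cdot y^{-1/2}$. Those rooted at $u$ exist only if $h(u)>1$. They contribute $\lesssim1$, since each of their other vertices has $h>1$ with probability $\lesssim y$. By Schur's test, $\|E_\gamma\|\lesssim\zeta$ and $\|B_\gamma\|,\|C_\gamma\|\lesssim y^{1/2}$.

Let $Q$ be the following matrix on pairs (vertex, color of the next edge). It contains $A_\gamma$ from color $\gamma$ to the other color. In addition it contains all six matrices $E_\gamma,B_\gamma,C_\gamma$ from either color to either color. The costs of chains with $j$ atoms are bounded by the entries of $Q^j$. We have $\|Q\|\le1-\varepsilon^2/4$ and $Qh\le(1+L^{-12})h$. This proves (i).

In (ii) the first and last atoms have the color $\beta$. A chain with one atom is a sample, and $\sum_\beta B_\beta(u,v)\lesssim y$. For longer chains, bound the $(u,v)$ entry of a product of matrices by the Euclidean norms of the first row and the last column, times the norms of the matrices between them. The rows of $A_\beta,E_\beta,B_\beta,C_\beta$ at $u$ have norms $\lesssim q^{-1/2}$ times
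\[
1,\qquad\zeta,\qquad y^{1/2}+w_\beta(u),\qquad y^3,
\]
respectively, and the same holds at $v$. Now sum over $\beta$ and over the position of the specified atom, using $\sum_\beta w_\beta(u)\lesssim yq$. This gives the first two bounds.

Finally consider chains of $2\ell-1$ late triples. By (D1), each step other than the last reaches the vertices with a given adjacent label at total cost at most $(1+q^{-0.3})/64$. The last step costs $N/(64q)$. So for $\ell\le L^3$ these chains cost at most $2N\Pi_\ell(\beta)/q$ for each $\beta$, and (D2) applies. Larger $\ell$ contribute $\lesssim\sum_{\ell>L^3}\ell(1-\varepsilon^2/4)^{2\ell-3}$, which is negligible.
\end{proof}

\noindent\textbf{Exploration:} Suppose that $\lesssim1$ atoms, vertices and colors are \emph{known}, where the vertices and colors of a known atom are always known. Follow a path of length at most $L^{12}$ from a known vertex, with a supplier specified for each of its triples. When we meet a supplier that is not known, we call it \emph{new} and it becomes known. If it contained $i$ known vertices besides the vertex where we entered it, it makes $\min\{i,2\}$ \emph{closings}. The \emph{outcome} consists of the new atoms and the final vertex. Its cost is the factor by which it multiplies the cost of the known atoms.

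\begin{clm}\label{closings}
Explore at most four paths, each in a given pair of colors. The outcomes with at least $j$ closings have total cost at most $q^{0.01-0.99j}$. If a path uses a new atom and ends at a vertex known before its exploration, it makes a closing.
\end{clm}
\begin{proof}
If a new atom makes no closing, the path ends or leaves it at a vertex lying in no other known atom, so the next supplier is new too. This proves the last sentence. It also shows that the new atoms split into \emph{runs}. A run is a chain that starts at a known vertex and continues until a closing or the end of the path. Only its first and last atoms can be candidates of a demand already met.

There are $\lesssim1$ choices for the start of a run, and its first atom has total cost $\lesssim1$. By Claim \ref{chains}(i), its further atoms without closings cost $\lesssim y^{-1/2}$. A last atom with one closing costs $\lesssim y^{-11}/q$, and one with two closings costs $\lesssim q^{-2}$. So the runs with one closing, with two closings and with none have total costs at most $q^{-0.995}$, $q^{-1.99}$ and $q^{0.001}$. Each path has at most one run of the last kind. Multiply these bounds and sum.
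\end{proof}

Suppose the ends and color of $\tau=(uv,\alpha)$ are known, and explore the rest of a cycle through $\tau$. Call the cycle \emph{plain} if its second color was unknown and its new atoms form a chain from $u$ to $v$ that supplies the whole path and contains no other previously known vertex. The cost of a plain outcome is the ordinary cost of its chain.

\begin{clm}\label{cycles}
Consider cycles that use at least one new atom, over all second colors $\beta$.
\begin{enumerate}
\item[(i)] The cycles through $\tau$ that are not plain have total cost at most $q^{-0.9}$.
\item[(ii)] If $\tau'$ is another triple with known ends and color, the cycles through both $\tau$ and $\tau'$ have total cost at most $q^{-0.9}$. Here $\tau$ and $\tau'$ need no suppliers.
\end{enumerate}
\end{clm}
\begin{proof}
There is always a closing, so the $\lesssim1$ known colors $\beta$ contribute $\lesssim q^{-0.98}$. For unknown $\beta$, the outcomes with at least two closings contribute at most $q\cdot q^{-1.97}$. It remains to consider an unknown $\beta$ with exactly one closing. Every edge of color $\beta$ then has a new supplier.

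In (i), the first new atom containing $v$ makes the closing. So there is only one run, and the cycle is plain. In (ii), both $\tau$ and $\tau'$ have color $\alpha$, so they have four distinct ends. Each end lies in a new atom, and only two of them are starting points of the two paths. The other two make two closings, so this case does not arise.
\end{proof}

\noindent\textbf{Witnesses:} We will count \emph{objects}, each of which is \emph{present} only if one of its \emph{witnesses} occurs. A witness is a set of $\lesssim1$ atoms. We examine objects one after another, declaring known the earlier witnesses and the vertices and colors of the earlier objects.

\begin{clm}\label{moment}
Suppose that, whatever the witnesses of fewer than $k$ earlier objects are, the total cost of adding a witness for some further object is at most $\mu$. Then very likely fewer than $2\mu+k$ objects are present. If there are $k$ objects in a fixed order, and adding a witness for the next one always costs at most $1/2$, then very likely they are not all present.
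\end{clm}
\begin{proof}
By Claim \ref{spread}, the expected number of ordered $k$-tuples of distinct present objects is at most $2\mu^k$. If $2\mu+k$ objects are present, there are at least $(2\mu)^k$ such tuples. In the second case, all objects are present with probability at most $2\cdot2^{-k}$.
\end{proof}

\subsection{The construction very likely does not abort}

\begin{clm}\label{short}
Very likely, the atoms that occur supply no path of length $L^{11}$.
\end{clm}
\begin{proof}
Such a path uses at least $L^8/3$ atoms. Explore it with only its first vertex known. It makes at least $L^2$ closings, or it contains a chain of $L^5$ atoms. Apply Claims \ref{spread}, \ref{chains}(i) and \ref{closings}, and sum over the first vertex and the two colors.
\end{proof}

So in the remaining claims we need only consider cycles of length at most $L^{12}$. A triple will be called \emph{fresh} if its color or one of its ends is unknown. Only $\lesssim1$ triples are not fresh. A cycle through a fresh triple needs a new atom, since it has a second edge of the same color and a second edge at each end.

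\begin{clm}\label{first}
Very likely, (A1), (A2) and (A3) hold.
\end{clm}
\begin{proof}
The counts in (A2) are bounded by sums of independent terms, each $\lesssim1$. Their means are $\lesssim yq$ by (\ref{B}) and (D3). So (A2) follows from Chernoff's bound.

For (A3), the objects are the triples of $\mathcal T$ that are not clear. For each fresh one, Claims \ref{chains}(ii) and \ref{cycles}(i) bound the cost of a cycle by $\lesssim y^{1/2}$. Claim \ref{moment} applies with $\mu\lesssim1+y^{1/2}|\mathcal T|$.

For (A1), fix a node. The objects are its $k$ samples, each present if it is not good. (Defectiveness is also an event of the independent samples, so it may serve as a witness.) The next sample is defective, or contains a known edge or a known vertex other than its root, at cost $\lesssim1/q$. It meets $R$, or has one of its colors in $W(x)$ at a vertex $x$ other than the root, at cost $\lesssim y$ by (D3). Given the sample, a new sample overlapping it in a forbidden way costs $\lesssim y$, by the estimates leading to (\ref{B}).

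Finally, suppose it supplies part of a cycle. Since it is a tree, it supplies a triple $(uv,\alpha)$ of the cycle such that $u$ is not its root and it does not supply the other triple of the cycle at $u$. That triple needs a new atom. By Claims \ref{chains}(ii) and \ref{cycles}(i) the cycle costs $\lesssim y^{1/2}$. The total is less than $1/2$, and Claim \ref{moment} applies.
\end{proof}

\begin{clm}\label{codeg}
Very likely, (P3) and (P4) hold at time $\sigma$ with $q^{0.3}$ in place of $\sqrt q$.
\end{clm}
\begin{proof}
For (P3), declare the ends and color of the given triple $\tau'$ known. The objects are the triples containing the given edge or slot that are linked with $\tau'$. For a fresh object, the second edge mentioned above is not $\tau'$, so its cycle needs a new atom. Claim \ref{cycles}(ii) gives $\mu\lesssim1+q\cdot q^{-0.9}$.

For (P4), declare the ends and colors of the given triples $\tau_1,\tau_2$ known, and let $uv$ be the edge of $\tau_1$. An object is a triple $\tau'$ lying on a cycle $C_1$ with $\tau_1$ and on a cycle $C_2$ with $\tau_2$. Let $\beta$ be the second color of $C_1$. Explore $C_1$ along the two paths from $u$ and $v$ to $\tau'$. Their final vertices determine $\tau'$ up to two choices of color. We use Claim \ref{closings} in each of three cases.

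\emph{Case 1: $\beta$ is known, or there is a closing.} We omit $C_2$ from the witness. The total cost is $\lesssim q^{0.01}+q\cdot q^{-0.98}$.

\emph{Case 2: Case 1 does not apply, and $C_2$ needs a further new atom.} The outcomes for $C_1$ cost $\lesssim q^{1.01}$. For each of them, $C_2$ costs at most $q^{-0.9}$ by Claim \ref{cycles}(ii).

\emph{Case 3: neither case applies.} Call the atoms, vertices and colors known before this object \emph{old}. The new atoms form two disjoint chains, which contain no old vertices except their starting points $u$ and $v$. At least one is nonempty, say the one from $u$, and $\tau'$ has an end that is not old. The cycle $C_2$ contains both $\tau'$ and $\tau_2$. So it consists of a path from $u$ to $v$ through vertices that are not old, and a path on old vertices that contains $\tau_2$.

The latter path has at least two edges, because $\tau_2$ is not on the edge $uv$. An edge of it next to $\tau_2$ is supplied by an old atom. Hence both colors of $C_2$ are old. The first atom of the chain from $u$ supplies a triple of $C_2$, so it has an old color. The atoms at $u$ with an old color have total cost $\lesssim1$, and each allows at most three choices of $\beta$. So this case costs $\lesssim q^{0.01}$.

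Thus $\mu\le q^{0.2}$ for both conditions, and Claim \ref{moment} applies.
\end{proof}

\begin{clm}\label{hazard}
If $H_0$ is large enough, then very likely $\kappa_\tau(\sigma)\le H(\sigma)/2$ for every relevant $\tau$.
\end{clm}
\begin{proof}
Fix $\tau$ and a multiple $t_0$ of $1/L$, and consider the event $t_0\le\sigma<t_0+1/L$. Put $p=s(t_0)\min\{1,e^{3(1-t_0)}\}$. Put $w=\zeta/q$ if $t_0$ is early, and $w=1/(\delta q)$ otherwise. The objects are the triples $\tau'$ that are linked with $\tau$ and have positive selection rate at time $\sigma$. Each has $p_{\tau'}(t_0)=O(p)$ and rate $O(we^{-\sigma}/p)$. Since $q$ is large, these constants do not depend on $H_0$.

Explore the cycle through $\tau$ and $\tau'$, treating $\tau'$ as a new atom, early or late according to $t_0$, in a marked position. We then replace its nominal cost $\Theta(w)$ as follows. If the cycle is plain, $\tau'$ shares no element with an earlier object. Being available at $\sigma$, it also shares none with a selected triple. So we may require it to be available at $t_0$, at cost $O(p)$ by Claim \ref{spread}. If the cycle is not plain, we require nothing of $\tau'$, at cost $1$.

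By Claim \ref{chains}(ii), the plain cycles with a marked position have nominal cost $O(1)$. Indeed, if $t_0$ is early they contain an early triple, and if $t_0$ is late then $\tau$ is consistent. With Claim \ref{cycles}(i) this gives
\[
\mu=O(p/w)+O(L^{12}q^{-0.9}/w).
\]
By Claim \ref{moment}, very likely $\kappa_\tau(\sigma)=O(e^{-\sigma})+O(q^{-0.8})=O(e^{-\sigma})$, with an absolute implied constant.
\end{proof}

\begin{clm}\label{process}
Very likely, the construction does not abort in Step 3.
\end{clm}
\begin{proof}
Divide each sum in (P1) by its initial value, and freeze it when $z$ is covered (the first sum also at time $1$). Let $\xi(t)$ be the largest deviation from $1$ of any of these ratios up to time $t$. Each term of a ratio is at most $q^{-0.99}$. A selection not covering $z$ removes at most $\sqrt q+3$ terms, by (P3). So the jumps are at most $2q^{-0.49}$.

The term of $\tau$ grows at relative rate $H+\sum g_{z'}$, where $z'$ runs over the at most two elements of $\tau$ other than $z$. By (P3), it is removed without $z$ being covered at rate
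\[
H+(1\pm\xi)\sum g_{z'}+O(q^{-0.49}).
\]
So each ratio has drift at most $3\xi+q^{-0.4}$ in absolute value. Its martingale part has predictable quadratic variation $\lesssim q^{-0.49}$, so by Fact \ref{freed} it very likely stays within $q^{-0.2}$ of zero. Gr\"onwall's inequality now gives $\xi(\sigma)\le2q^{-0.2}e^{3T}<q^{-0.15}$.

Together with Claims \ref{codeg} and \ref{hazard}, this shows that (P1)--(P4) very likely hold at time $\sigma$ with room to spare. Hence $\sigma=T$.

Options are consistent, so they lose their safety at rate exactly $H$. The number of safe options in $\Op_d$, divided by $s(t)$, is therefore a martingale. It starts above $|\Op_d|/2$ by (A3). By (P3) its jumps are $O(\sqrt q)$, and its predictable quadratic variation is $\lesssim\sqrt q\,|\Op_d|$. By (D4) and Fact \ref{freed}, it very likely stays above $|\Op_d|/4$.
\end{proof}

\begin{clm}\label{last}
Very likely, the construction does not abort in Step 4.
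\end{clm}
\begin{proof}
Fix a possible demand $d$, and declare its vertices known, and its color too if it is a slot. The objects are its $k$ candidates, each present if it is bad. The possible values $\tau$ of the next candidate have total cost $O(1)$. Those that are not fresh cost $\lesssim y^{-11}/q$.

Suppose that $\tau$ is fresh. If $d$ is an edge, the color of $\tau$ is unknown. If $d$ is a slot, the other end of $\tau$ is unknown. In either case no known candidate can make $\tau$ bad in one of the first two ways. The new candidates containing a given slot $(v,\alpha)$ with $\alpha\in Y(v)$ cost $\lesssim y^8$. The new candidates of slot demands on a given edge cost $\lesssim\eta/(ry)=y^9$. In both estimates, the demands already met add only $\lesssim y^{-11}/q$. A cycle through $\tau$ and another candidate costs $\lesssim y^{1/2}$, by Claims \ref{chains}(ii) and \ref{cycles}(i).

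The total is less than $1/2$, so by Claim \ref{moment} it is very likely that not all candidates of $d$ are bad.
\end{proof}

By Claims \ref{first}, \ref{process} and \ref{last}, with positive probability the construction does not abort. Claim \ref{done} then gives $a'(G)\le q$, which proves Theorem \ref{thm}. \qed

\end{document}
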